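\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
{\Large \bf Diffusive Growth of a Single Droplet beyond the Quasistatic Approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\noindent \large Abstract}

A three-dimensional droplet at rest on a plane substrate grows by collecting monomers which diffuse to its perimeter. Quasistatic approximations give a radius $R$ proportional to $[t/\ln t]^{1/3}$. We treat the moving boundary problem itself, with adsorption, phenomenological and radiation boundary conditions, and bound all errors. For long times we prove a complete asymptotic expansion. In scaled units,
\[
R^3=\frac{18\,t}{z}\left[1+\frac{3-\pi^2/2}{z^2}+\frac{18-2\pi^2-6\zeta(3)}{z^3}+\cdots\right],\qquad z-2\ln z=\ln\frac{t}{t_*},
\]
with an explicit constant $t_*$. No coefficient depends on the boundary condition or on the initial state, and the quasistatic approximations fail at the $z^{-2}$ term. Beyond all orders of this series, we prove that the difference between the radii of any two solutions tends to zero. It equals $-3(\alpha_1-\alpha_2)/z+O(z^{-2})$, where $\alpha$ is the length in the radiation condition and is zero in the other two models. For short times, only one of the three quasistatic exponents survives. An adsorbing droplet cannot grow continuously from a point, the phenomenological model gives $[t^2/\ln(1/t)]^{1/3}$ in place of $t^{3/4}$, and the radiation model gives $t^{1/2}$.

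\section{Introduction}

Droplets on a substrate often grow by collecting material which diffuses along the surface. The simplest model has one immobile three-dimensional droplet in a two-dimensional sea of non-interacting monomers. The speed of the perimeter is set by the diffusive flux, so this is a Stefan problem. Because the droplet and the substrate have different dimensions there is no similarity solution, and the model has been studied by approximate methods. A {\it static} approximation \cite{rogers,steyer} gave a power law for the radius. Krapivsky \cite{krap} used a {\it quasistatic} approximation, built on a similarity variable, and found the law $[t/\ln t]^{1/3}$ for an adsorbing perimeter.

Tavassoli and Rodgers \cite{tr} added two boundary conditions which allow detachment, taken from Mozyrsky and Privman \cite{mozy}. They solved the diffusion equation outside a {\it fixed} circle and inserted the resulting flux in the mass balance. This gave the same long time law in all three cases, and they suggested that it is universal. For short times they obtained the exponents $1/4$, $3/4$ and $1/2$ for the adsorption, phenomenological and radiation conditions. To our knowledge, the errors of these approximations have not been estimated.

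More is known about neighbouring problems. Flat domains, whose mass is proportional to $R^2$, have been studied by scaling methods \cite{seki} and as a particle system \cite{pool}. Logarithmic corrections have been established for a melting disc of ice \cite{hv,hr}. The supercooled Stefan problem on a line, including the jumps of its boundary, is treated in \cite{dns,bfh}. For a fixed trap in the plane, the absorbed mass has a classical expansion in powers of $1/\ln t$ \cite{spitzer,legall}. None of these covers a trap whose volume $R^3$ is the mass it has absorbed.

Here we study the three models of \cite{tr} with the boundary {\it moving}. We use the comparison principle and Green's identity. The reduction of a free boundary problem to an integral equation for the boundary goes back to Kolodner \cite{kol}, and we use two such equations. Section 2 sets up the problem and shows that it has solutions. Section 3 deals with short times, and section 4 proves the long time law. The two main results are the expansion (\ref{main1}) in section 5 and the law (\ref{main2}) for the difference of two radii in section 6. Section 7 is a remark on the constant flux model of \cite{tr}, and section 8 compares the results with the earlier ones.

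\section{Growth Equations with a Moving Boundary}

Let the monomers have volume $V$, diffusion constant $D$ and concentration $c(r,t)$, equal to $c_0$ at infinity. As in \cite{tr},
\begin{equation}\label{dim}
c_t=D\left(c_{rr}+\frac{c_r}{r}\right)\quad (r>R),\qquad
\lambda R^2R'=2\pi VDR\,c_r\big|_{r=R},
\end{equation}
where $\lambda$ depends on the contact angle. At $r=R$ one of the conditions
\[
c=0,\qquad \frac{dc}{dt}=-mc+k,\qquad \alpha c_r+\beta=c
\]
holds. These are the adsorption, phenomenological and radiation conditions. In the second, we take the time derivative along the perimeter. Put $\beta=0$ in the first case and $\beta=k/m$ in the second, and assume $c_0>\beta$. We measure lengths in units of
\begin{equation}\label{unit}
a=\frac{2\pi V(c_0-\beta)}{\lambda}
\end{equation}
and times in units of $a^2/D$, and set $u=(c-\beta)/(c_0-\beta)$. With $\Delta=\partial_r^2+r^{-1}\partial_r$, all three models become
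\begin{align}
u_t&=\Delta u &&(r>R),\label{heat}\\
u-\alpha u_r&=g(t) &&(r=R),\label{bc}\\
RR'&=u_r &&(r=R).\label{stefan}
\end{align}
For adsorption $\alpha=g=0$. For the phenomenological model $\alpha=0$ and $g=g_0e^{-mt}$ with $m>0$. For radiation $\alpha>0$ and $g=0$.

We allow any initial radius $R_0\ge0$ and any initial profile with $g(0)\le u\le1$ and $u=1$ for large $r$. The choice made in \cite{tr} is $R_0=0$ and $u=1$, with $g_0=1$ in the phenomenological model. By a {\it solution} we mean a classical one with the following properties. The radius is continuous and nondecreasing, and for $t>0$ it is positive and continuously differentiable. For $t>0$, $u$ and $u_r$ are continuous up to the perimeter and $0\le u\le 1$. The initial profile is attained in the mean.

We write
\[
v=1-u,\qquad b(t)=u(R(t),t),\qquad M=\frac{R^3}{3},\qquad S(t)=\int_R^\infty v\,r\,dr,\qquad T=\frac{t}{R^2}.
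\]
Thus $M'=Ru_r$ is the total flux, and $S$ is the deficit of monomers on the substrate. The deficit $v$ has a Gaussian tail, so no boundary terms arise at infinity. The letter $C$, and the symbol $O$, denote bounds which may depend on the solution but not on time. The sign $\sim$ means that a ratio tends to one.

We shall often use the comparison principle. If $w_t\le\Delta w$ for $r>R$, if $w-\alpha w_r\le0$ at $r=R$, and if $w\le0$ initially, then $w\le0$. It holds because $\int_R^\infty\max(w,0)\,r\,dr$ cannot increase.

\subsection*{Existence}

Let $R_0>1$ and $\omega=(1+1/t)^{1/2}$. Consider the prescribed boundaries with $R(0)=R_0$ and $0\le R'\le A\omega$, where $A$ is a large constant. For each of them solve the linear problem (\ref{heat},\ref{bc}), and define $\tilde R$ by
\[
\tilde R(t)^2=R_0^2+2\int_0^tu_r(R(s),s)\,ds .
\]
If $\alpha>0$, then $0\le u_r=u/\alpha\le1/\alpha$ at the perimeter. If $\alpha=0$, then $u\ge g$ everywhere, so $u_r\ge0$ at the perimeter. To bound it from above, choose $1<B<R_0$, define $d$ by $B(1-e^{-d})=1$, and put
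\[
\bar u=g+B(1-e^{-\xi}),\qquad \xi=(A+2)\,\omega\,(r-R).
\]
Since $|\omega'/\omega|\le\omega^2/2$ and $1/r\le\omega$, in the strip $0<\xi<d$ we have
\[
\bar u_t-\Delta\bar u\ge-|g'|+Be^{-\xi}\omega^2\,(A+2-d/2)\ge0
\]
for large $A$. The strip shrinks to a point at $t=0$, and $\bar u\ge u$ on its two edges. Hence $u\le\bar u$ in the strip, with equality at $r=R$, and so $u_r\le B(A+2)\omega$ there. In both cases $0\le\tilde R'\le A\omega$ if $A$ is large.

Our set of boundaries is convex, and compact under locally uniform convergence. In the frame moving with the perimeter the drift is bounded away from $t=0$. The standard $L^p$ estimates \cite{lsu} therefore make $u_r$ H\"older continuous up to the perimeter for $t>0$, uniformly over the set. With the bound on $u_r$ and uniqueness for the linear problem, this shows that the map $R\mapsto\tilde R$ is continuous. The Schauder--Tychonoff theorem gives a fixed point. So all three models have solutions for all times whenever $R_0>1$. The results below hold for every solution, whatever the value of $R_0$.

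\subsection*{Exact relations}

For a test function $\varphi(r,s)$, two integrations by parts give
\begin{equation}\label{green}
\frac{d}{ds}\int_{R}^\infty v\varphi\,r\,dr=\int_R^\infty v\,(\varphi_s+\Delta\varphi)\,r\,dr
+\Big[\varphi M'+(1-b)(R\varphi_r-\varphi RR')\Big]_{r=R(s)} .
\end{equation}
The choice $\varphi=1$ is the mass balance
\begin{equation}\label{mass}
S(t)-S(0)=M(t)-M(0)-\int_0^t(1-b)RR'\,ds .
\end{equation}
Next let $E_1(x)=\int_x^\infty e^{-y}dy/y$. The function $E_1(r^2/4t)$ solves (\ref{heat}) for $r>0$ and vanishes at $t=0$. Taking $\varphi=E_1(r^2/4(t-s))$ and writing $x_s=R(s)^2/4(t-s)$, we obtain
\begin{multline}\label{exact}
\int_0^tE_1(x_s)\,dM(s)=2\int_0^t(1-b)e^{-x_s}ds+\int_0^tE_1(x_s)(1-b)RR'\,ds\\
-\int_{R_0}^\infty v(r,0)E_1\!\left(\frac{r^2}{4t}\right)r\,dr .
\end{multline}

We also need the solution $U(r,\tau)$ of the diffusion equation outside the fixed unit disc, with $U(1,\tau)=0$ and $U(r,0)=1$. Its flux is \cite{cj,tr}
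\begin{equation}\label{F}
F(\tau)=U_r(1,\tau)=\frac4{\pi^2}\int_0^\infty\frac{e^{-\tau y^2}\,dy}{y\,[J_0^2(y)+N_0^2(y)]},
\end{equation}
and we put $H(\tau)=\int_0^\tau F=\int_1^\infty(1-U)\,r\,dr$. The weight multiplying $e^{-\tau y^2}$ in (\ref{F}) tends to $2/\pi$ as $y\to\infty$, and equals $[1+O(1/|\ln y|)]/(y\ln^2y)$ as $y\to0$. Hence $F>0$, $F'<0$, $F''>0$, and
\begin{align}
F&\sim(\pi\tau)^{-1/2}, & F'&=O(\tau^{-3/2}) &&(\tau\to0),\label{Fsmall}\\
F&=\frac{2}{\ln\tau}+O\!\left(\frac1{\ln^2\tau}\right), & F'&=O\!\left(\frac1{\tau\ln^2\tau}\right) &&(\tau\to\infty).\label{Flarge}
\end{align}
In particular $H\sim2\tau/\ln\tau$ for large $\tau$.

Fix $t$ and let $\rho=R(t)$. The region $r>\rho$ lies outside the droplet up to time $t$. Green's identity in this region, with $\varphi=U(r/\rho,(t-s)/\rho^2)$, gives
\begin{equation}\label{duh}
S(t)\le S(0)+\int_0^tF\!\left(\frac{t-s}{\rho^2}\right)v(\rho,s)\,ds\le S(0)+R^2H(T).
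\end{equation}
Combining this with (\ref{mass}) and $b\ge0$, we find
\begin{equation}\label{upper}
M(t)\le M(0)+R^2\left[\tfrac12+H(T)\right].
\end{equation}

\section{Short Time Limit}

In this section $u=1$ initially, so that $S(0)=0$, and the solution need only exist for small times.

\subsection*{Adsorption boundary condition}

Suppose that $R_0=0$. Since $b=0$, equation (\ref{mass}) reads $R^3/3-R^2/2=S\ge0$. So $R\ge3/2$ for every $t>0$, which contradicts continuity at $t=0$. {\it No solution grows continuously from a point.} In particular the law $R\propto t^{1/4}$ is not realised. It would describe a droplet containing less material than it has covered.

A droplet which starts from nothing must therefore jump, as boundaries do in the supercooled Stefan problem \cite{dns}. If it takes in exactly the monomers that it covers, then $R_0^3/3=R_0^2/2$. Hence $R_0=3/2$, or $3\pi Vc_0/\lambda$ in the original units. This exceeds one, so a solution exists from then on. By (\ref{mass}) and (\ref{duh}),
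\[
(R_0^2-R_0)(R-R_0)\le\int_{R_0}^R(r^2-r)\,dr=S\le R^2H(T).
\]
By comparison $v\ge1-U(r/R_0,t/R_0^2)$, so (\ref{mass}) also gives $M-M(0)\ge R_0^2H(t/R_0^2)$. In view of (\ref{Fsmall}), $R-R_0$ lies between two positive multiples of $t^{1/2}$ for small $t$.

\subsection*{Phenomenological model}

Take a solution with $R_0=0$ and $g_0=1$. Then $1-b=1-e^{-mt}$, and $v\le mt$ by comparison. Using this in (\ref{mass}) and in the first inequality of (\ref{duh}), we get
\begin{equation}\label{phup}
\frac R3\le\frac{mt}2+m\int_0^tH(s/R^2)\,ds,\qquad R=R(t).
\end{equation}
If $T$ stayed bounded along a sequence $t\to0$, then (\ref{phup}) would give $R=O(t)$ and so $T\to\infty$, a contradiction. Therefore $T\to\infty$ as $t\to 0$, and (\ref{phup}) becomes $M\le[1+o(1)]\,mt^2/\ln T$.

For the opposite bound we use (\ref{exact}). Its last term vanishes and the one before is nonnegative. Since $x_s\le R(t)^2/4(t-s)$ and $T\to\infty$, its right side is at least $[1-o(1)]\,mt^2$. Also $x_s\ge R(s)^2/4t$, and $E_1(x)\le\ln(1/x)$ for small $x$. So its left side is at most
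\[
\int_0^t\ln\frac{4t}{R(s)^2}\,dM(s)=M\left(\ln4T+\tfrac23\right).
\]
Thus $M\sim mt^2/\ln T$. Taking logarithms gives $\ln T\sim\frac13\ln(1/t)$, and we arrive at
\begin{equation}\label{phshort}
R^3\sim\frac{9\,m\,t^2}{\ln(1/t)}\qquad(t\to0).
\end{equation}
The exponent $3/4$ in \cite{tr} came from an expansion valid for $T\ll1$, whereas in fact $T\gg1$.

\subsection*{Radiation boundary condition}

Take a solution with $R_0=0$ and fix $t$. For $s\le t$, the function
\[
\bar v(r,s)=\frac{\sqrt t}{\alpha}\exp\left(\frac{R(t)-r}{\sqrt t}+\frac st\right)
\]
satisfies $\bar v_s\ge\Delta\bar v$, and $\bar v-\alpha\bar v_r\ge1$ at $r=R(s)$. Hence $v\le\bar v$, which gives $1-b(t)\le e\sqrt t/\alpha$. Since $RR'=b/\alpha$,
\begin{equation}\label{radshort}
R^2=\frac{2t}{\alpha}\left[1+O(t^{1/2})\right]\qquad(t\to0).
\end{equation}
This proves the corresponding law of \cite{tr}, including its amplitude.

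\section{Long Time Limit}

From now on the three models are treated together, with arbitrary initial data. We move the origin of time forward by one unit. Then $R_0>0$, $g(0)<1$, and $R'$ is continuous for $t\ge0$. By (\ref{apriori}) below, the shift changes $R$ by $O(R/t)$, which is smaller than all our error terms. We write $\ell=\ln t$.

We first bound the deficit from below by a similarity solution. Let $x=R^2/4t$ and
\[
h(t)=\frac{E_1(x)+2\alpha e^{-x}/R}{1-g(t)},\qquad h^*(t)=\max_{s\le t}h(s).
\]
Note that $h\to0$ as $t\to0$. For fixed $t$ and $s\le t$ put $w(r,s)=E_1(r^2/4s)/h^*(t)$. At the perimeter,
\[
w-\alpha w_r=(1-g)\,\frac{h(s)}{h^*(t)}\le1-g=v-\alpha v_r .
\]
Hence $v\ge w$. Integrating over $r$ and using (\ref{mass}), we find
\begin{equation}\label{lower}
M(t)+S(0)\ge S(t)\ge\frac{2t}{h^*(t)}\int_x^\infty E_1(y)\,dy .
\end{equation}
The integral tends to one as $x\to0$. Since $R\ge R_0$ we have $h^*=O(\ell)$, so (\ref{lower}) shows that $R$ cannot stay bounded. Then (\ref{upper}) forces $H(T)\to\infty$. Consequently $x\to0$ and $h=\ln T+O(1)\to\infty$.

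Call $t$ a {\it record} time if $h(t)=h^*(t)$. There are arbitrarily late record times. At such a time the function $v-w\ge0$ satisfies $(v-w)-\alpha(v-w)_r=0$ at the perimeter. Whether $\alpha$ is zero or positive, it follows that $(v-w)_r\ge0$ there. Together with (\ref{lower}), this gives at late record times
\begin{equation}\label{record}
M'\le\frac2h,\qquad M\ge[2-o(1)]\,\frac th,\qquad \frac{R'}R=\frac{M'}{3M}\le\frac{1+o(1)}{3t}.
\end{equation}
On the other hand, differentiating $h$ gives
\[
(1-g)\,h'=e^{-x}\left(\frac1t-\frac{2R'}R\right)\left(1+\frac{2\alpha x}{R}\right)-\frac{2\alpha e^{-x}R'}{R^2}+hg' .
\]
By (\ref{record}), $th'\ge\frac13-o(1)$ at late record times. Each of them is therefore followed by an interval of record times. As the record times form a closed set, {\it all} late times are record times, and (\ref{record}) holds for all large $t$.

The bound (\ref{upper}) now reads $M\le[2+o(1)]\,t/\ln T$. So $M\sim2t/\ln T$, and taking logarithms gives $\ln T\sim\ell/3$. We have shown that
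\begin{equation}\label{apriori}
M\sim\frac{6t}{\ell},\qquad \ln T\sim\frac\ell3,\qquad 0\le M'\le C,\qquad 0\le\frac{R'}{R}\le\frac{C}{1+t}.
\end{equation}
The first relation is the growth law of \cite{krap,tr}, now established for the moving boundary. The last one implies, for $0\le s\le t$,
\begin{equation}\label{lip}
\ln\frac{R(t)}{R(s)}\le C\ln\frac{1+t}{1+s},\qquad 1-\frac{R(s)}{R(t)}\le C\,\frac{t-s}{t}.
\end{equation}

\section{Logarithmic Corrections to All Orders}

We return to the exact relation (\ref{exact}). Let $\sigma=e^\gamma$, where $\gamma$ is Euler's constant. Then
\[
E_1(x)=\ln\frac1{\sigma x}+\int_0^x\frac{1-e^{-y}}{y}\,dy ,
\]
and the last integral is at most $x$ for $x\le1$ and at most $1+\ln x$ for $x\ge1$. Since $x_s\le R(t)^2/4(t-s)$ and $M'\le C$, this integral contributes $O(R^2\ell)$ to the left side of (\ref{exact}). In the same way $\int_0^t(1-e^{-x_s})\,ds=O(R^2\ell)$. Next, $b=g+\alpha RR'$ gives $\int_0^tb\,ds=O(R^2)$. Finally $E_1(x_s)\le E_1(R_0^2/4t)=O(\ell)$, so the last two terms of (\ref{exact}) are $O(R^2\ell)$ and $O(\ell)$. Hence
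\[
\int_0^t\ln\frac{4(t-s)}{\sigma R(s)^2}\,dM(s)=2t+O(R^2\ell).
\]
We integrate the term $\ln R(s)^2=\frac23\ln3M(s)$ exactly and the term $\ln(1-s/t)$ by parts. The result is
\begin{equation}\label{L}
{\cal L}[M]\equiv M\left(\ln\frac{4t}{\sigma R^2}+\frac23\right)-\int_0^t\frac{M(t)-M(s)}{t-s}\,ds=2t+O(R^2\ell).
\end{equation}
The boundary condition and the initial state enter only through the error term, which is smaller than $t$ by a power of $t$.

We first solve ${\cal L}[M]=2t$ as a formal series. Let $z>2$ be defined by
\begin{equation}\label{z}
z-2\ln z=\ln\frac{t}{t_*},\qquad t_*=\frac{81}{16}\,e^{1+3\gamma},
\end{equation}
so that $z\sim\ell$. Put $M=t\mu(\ell)$ with $\mu=6P/z$. The constant $t_*$ has been chosen so that
\begin{equation}\label{Lam}
\ln\frac{4t}{\sigma R^2}=\frac{z+1}3-\frac23\ln P .
\end{equation}
In the integral in (\ref{L}) we put $s=yt$ and expand $\mu(\ell+\ln y)$ about $\ell$. Using
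\[
\int_0^1\frac{y\ln^jy}{1-y}\,dy=(-1)^j\,j!\,[\zeta(j+1)-1],
\]
where $\zeta$ is the Riemann zeta function, we obtain
\begin{equation}\label{taylor}
\int_0^t\frac{M(t)-M(s)}{t-s}\,ds=t\Big(\mu-\sum_{j\ge1}(-1)^j[\zeta(j+1)-1]\,\partial^j\mu\Big),
\end{equation}
with $\partial=d/d\ell=z(z-2)^{-1}d/dz$. The equation ${\cal L}[M]=2t$ becomes
\begin{equation}\label{rec}
P=1+\frac2z\,P\ln P-3\sum_{j\ge1}(-1)^j[\zeta(j+1)-1]\left(\frac z{z-2}\frac d{dz}\right)^{j}\frac Pz .
\end{equation}
Insert $P=1+p_1/z+p_2/z^2+\cdots$. The coefficient of $z^{-n}$ on the right involves only $p_1,\dots,p_{n-1}$, so (\ref{rec}) determines all the coefficients in turn. The first four are $p_1=0$ and
\begin{equation}\label{coef}
p_2=3-\frac{\pi^2}2,\quad p_3=18-2\pi^2-6\zeta(3),\quad p_4=123-15\pi^2-42\zeta(3)+\frac{11\pi^4}{20}.
\end{equation}

We now prove that this series describes the true solution. Let $M_n$ be obtained by cutting $P$ after the term $z^{-n}$, and continue it to small times as a smooth positive function. For $M_n$ we have $\partial^j\mu=O(\ell^{-j-1})$. The range $y<t^{-1/2}$ contributes $O(t^{1/2})$ to the integral in (\ref{taylor}). In the remaining range, Taylor's formula to order $n$ has remainder $O(|\ln y|^{n+1}\ell^{-n-2})$. It follows that
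\[
{\cal L}[M_n]=2t+O(t\ell^{-n-1}).
\]
Let $\delta=M-M_n$. The derivative with respect to $M$ of the first term in (\ref{L}) is $\ln(4t/\sigma R^2)$. By (\ref{apriori}), this is $[\frac13+o(1)]\ell$ for all values between $M$ and $M_n$. Subtracting the two equations therefore gives
\begin{equation}\label{delta}
\left[\tfrac13+o(1)\right]\ell\,\delta(t)=\int_0^t\frac{\delta(t)-\delta(s)}{t-s}\,ds+O(t\ell^{-n-1}).
\end{equation}
Suppose that $\delta=O(t\ell^{-\kappa})$ for some $\kappa\ge1$. This is true for $\kappa=1$. Split the integral at $t-s=t\ell^{-\kappa}$. The part near $s=t$ is $O(t\ell^{-\kappa})$, because $\delta'$ is bounded. The other part is $O(t\ell^{-\kappa}\ln\ell)$. Then (\ref{delta}) gives
\[
\delta=O\big(t\ell^{-\kappa-1/2}+t\ell^{-n-2}\big).
\]
After finitely many repetitions, $\delta=O(t\ell^{-n-2})$.

Thus, {\it for every solution of any of the three models and for every $n\ge2$,}
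\begin{equation}\label{main1}
R(t)^3=\frac{18\,t}{z}\left[1+\frac{p_2}{z^2}+\cdots+\frac{p_n}{z^n}+O(z^{-n-1})\right]\qquad(t\to\infty),
\end{equation}
{\it with $z$ given by (\ref{z}) and the coefficients by (\ref{rec}).} In the original units the prefactor is $36\pi DV(c_0-\beta)\,t/(\lambda z)$, and $t_*$ is multiplied by $a^2/D$.

We can now see where the approximations fail. With $\Lambda=\ln(4T/\sigma)$, both have the form
\[
M'=\frac2\Lambda\left(1-\frac{\theta\pi^2}{6\Lambda^2}+\cdots\right).
\]
The flux $F(T)$ to a fixed disc, used in \cite{tr}, has $\theta=1$. The flux $2e^{-x}/E_1(x)$ of the similarity solution has $\theta=0$. Substituting $M=6tP/z$ and using (\ref{Lam}) gives $p_1=0$ and $p_2=3-3\theta\pi^2/2$. The true value in (\ref{coef}) corresponds to $\theta=1/3$, so neither approximation reproduces it.

\section{Dependence on the Boundary Condition}

Every term of (\ref{main1}) makes an unbounded contribution to $R$. The expansion therefore leaves open whether two droplets stay within a finite distance of each other. To decide this we derive a sharper equation.

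Fix a large $t$ and let $\rho=R(t)$. For $0<\tau\le t$ put
\[
f(\tau)=F(\tau/\rho^2),\qquad Q(\tau)=-f'(\tau)>0 .
\]
From (\ref{Fsmall},\ref{Flarge}) and (\ref{apriori}),
\begin{equation}\label{Q1}
\int_0^t\frac\tau t\,Q\,d\tau=\frac1T\int_0^Ty|F'(y)|\,dy=\frac{H(T)}T-F(T)=O(\ell^{-2}).
\end{equation}
Since $F''>0$ and $\int_0^Ty^2F''dy\le2\int_0^Ty|F'|\,dy$, we also have
\begin{equation}\label{Q2}
\int_0^t\frac\tau t\left|\rho\frac{\partial Q}{\partial\rho}\right|d\tau=O(\ell^{-2}).
\end{equation}
For $\tau\ge t/2$, (\ref{Flarge}) gives $Q=O(t^{-1}\ell^{-2})$. If $Y$ is continuously differentiable and $Y(t)=0$, then
\begin{equation}\label{parts}
-\int_0^tf(t-s)\,dY(s)=F(T)\,Y(0)+\int_0^tQ(t-s)\,Y(s)\,ds .
\end{equation}
By (\ref{Q1}), the last integral is $O(\rho^2\ell^{-2})$ whenever $|Y(s)|\le C\rho^2(t-s)/t$.

In (\ref{green}) we now use the fixed disc solution, continued inside the disc as a logarithm:
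\[
\varphi(r,s)=
\begin{cases}
U\big(r/\rho,(t-s)/\rho^2\big), & r\ge\rho,\\
f(t-s)\ln(r/\rho), & r\le\rho .
\end{cases}
\]
Both $\varphi$ and $\varphi_r$ are continuous at $r=\rho$. The quantity $\varphi_s+\Delta\varphi$ vanishes for $r>\rho$ and equals $-Q(t-s)\ln(\rho/r)$ for $r<\rho$.

Let $L(s)=\ln[\rho/R(s)]$. The product $f(t-s)L(s)$ is bounded uniformly in $s$ and $t$. Indeed, for $s\le t/2$ its factors are $O(1/\ell)$ and $O(\ell)$. For $s\ge t/2$ they are $O(1+\rho/\sqrt{t-s})$ and $O((t-s)/t)$, by (\ref{Fsmall}) and (\ref{lip}). So $\varphi$ is bounded outside the droplet, and $\int v\varphi\,r\,dr$ is $O(1)$ at $s=0$ and tends to $S(t)$ as $s\to t$. With $f$ and $Q$ evaluated at $t-s$, equation (\ref{green}) gives
\begin{multline}\label{disc}
S(t)=\int_0^tf\,ds-\int_0^tfb\,ds-\int_0^tfL\,dM+\int_0^tfL\,(1-b)RR'\,ds\\
-\int_0^tQ\int_{R(s)}^\rho v\ln\frac\rho r\;r\,dr\,ds+O(1).
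\end{multline}
We evaluate the terms one at a time.

The function $bRR'=gRR'+\alpha M'R'$ has integral $O(\rho)$. By (\ref{mass}), the left side is therefore $M-\rho^2/2+O(\rho)$. The first term on the right is $\rho^2H(T)$.

In the second term, $b=g+\alpha RR'$. The part containing $g$ is $O(1)$. For the other part we use (\ref{parts}) with $Y=[\rho^2-R(s)^2]/2$, and find
\[
\int_0^tfb\,ds=\frac\alpha2\,\rho^2F(T)+O(\rho^2\ell^{-2}).
\]

For the third term take $Y=\Psi(M(t),M(s))$, where
\[
\Psi(p,q)=\frac13\left(p-q-q\ln\frac pq\right).
\]
Then $dY=-L\,dM$ and $Y(0)=M(t)/3+O(\ell)$, so
\[
\int_0^tfL\,dM=\frac13MF(T)+\int_0^tQ\,\Psi(M(t),M(s))\,ds+O(1).
\]

In the fourth term, the part containing $b$ is $O(\rho)$ because $fL$ is bounded. For the rest take $Y=\int_{R(s)}^\rho r\ln(\rho/r)\,dr$. Here $dY=-LRR'ds$ and $Y(0)=\rho^2/4+O(\ell)$, and by (\ref{lip})
\[
0\le Y(s)\le\tfrac12[\rho-R(s)]^2\le C\rho^2(t-s)/t .
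\]
The fourth term is thus $\rho^2F(T)/4+O(\rho^2\ell^{-2})$. Since $0\le v\le1$, the same bound on $Y$ shows that the fifth term is $O(\rho^2\ell^{-2})$.

Collecting these results, we obtain
\begin{equation}\label{G}
{\cal G}[M]=-\frac\alpha2\,R^2F(T)+O(R^2\ell^{-2}),
\end{equation}
where
\[
{\cal G}[M]=M\left[1+\frac{F(T)}3\right]+\int_0^tQ(t-s)\,\Psi(M(t),M(s))\,ds-R^2\left[H(T)+\frac12+\frac{F(T)}4\right].
\]
The functional ${\cal G}$ is the same for all three models.

Now take two solutions $M_1$ and $M_2$, with parameters $\alpha_1$ and $\alpha_2$. Put $\delta=M_1-M_2$ and $\delta^*(t)=\max_{s\le t}|\delta(s)|$. The functions $M=M_2+\eta\delta$, $0\le\eta\le1$, satisfy (\ref{apriori},\ref{lip}) uniformly in $\eta$. We differentiate ${\cal G}[M]$ with respect to $\eta$, remembering that $R$, $T$ and $Q$ depend on $M(t)$ and that $dR/R=dM/3M$.

Consider first the dependence on $M(t)$. The first term of ${\cal G}$ has derivative $1+O(1/\ell)$, by (\ref{Flarge}). In the integral, $\Psi/M(t)$ and $\partial\Psi/\partial p=(1-q/p)/3$ are both $O((t-s)/t)$. Its derivative is therefore $O(\ell^{-2})$, by (\ref{Q1},\ref{Q2}). The derivative of $R^2H(T)$ is
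\[
\frac{2t}{3M}\left[\frac{H(T)}T-F(T)\right]=O(1/\ell),
\]
and the remaining terms give $O(1/R)$.

The dependence on the earlier values $M(s)$ contributes
\[
-\frac13\int_0^tQ(t-s)\ln\frac{M(t)}{M(s)}\;\delta(s)\,ds=O(\ell^{-2}\delta^*).
\]
For $s\ge t/2$ this bound follows from (\ref{lip}) and (\ref{Q1}). For $s\le t/2$ it follows from $Q=O(t^{-1}\ell^{-2})$ and $\int_0^t\ln[(1+t)/(1+s)]\,ds\le t$. Integrating over $\eta$, we find
\[
{\cal G}[M_1]-{\cal G}[M_2]=[1+O(1/\ell)]\,\delta(t)+O(\ell^{-2}\delta^*).
\]

By (\ref{main1}), $R_1/R_2=1+O(\ell^{-2})$. By (\ref{Lam}) and (\ref{Flarge}), $F(T)=6/z+O(\ell^{-2})$ for both solutions. So (\ref{G}) gives
\begin{equation}\label{diff}
[1+O(1/\ell)]\,\delta(t)=-\frac{3(\alpha_1-\alpha_2)}{z}\,R_1^2+O(R_1^2\ell^{-2})+O(\ell^{-2}\delta^*).
\end{equation}
The quantity $R_1^2/\ell$ is comparable to $t^{2/3}\ell^{-5/3}$, which increases to infinity. For all $t$ beyond some $t_1$, (\ref{diff}) therefore implies
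\[
\delta^*(t)\le\delta^*(t_1)+Ct^{2/3}\ell^{-5/3}+\tfrac12\delta^*(t).
\]
Hence $\delta^*=O(R_1^2/\ell)$. We insert this in (\ref{diff}) and use $\delta=(R_1-R_2)(R_1^2+R_1R_2+R_2^2)/3$.

Thus, {\it for any two solutions, of the same model or of different models, and for any initial data,}
\begin{equation}\label{main2}
R_1(t)-R_2(t)=-\frac{3(\alpha_1-\alpha_2)}{z}+O(z^{-2})\qquad(t\to\infty).
\end{equation}
Since $\alpha$ is a length, the leading term has the same form in the original units, for droplets with the same $D$, $V$, $\lambda$ and $c_0-\beta$.

\section{Constant Flux Boundary Condition}

A fourth model in \cite{tr} prescribes a constant positive flux, so that $R^3$ grows linearly in $t$. Take $\beta=0$ in the scaling (\ref{unit}). The derivation of (\ref{upper}) used only the growth of $R$ and the inequality $u\ge0$, and not the boundary condition. If $R^3$ grows linearly, the right side of (\ref{upper}) is $O(t/\ln t)$ while the left side is of order $t$. So the concentration must become negative after a finite time. The law $R\propto t^{1/3}$ of this model can only be a transient.

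\section{Conclusions}

We have found the asymptotic growth of a droplet on a plane substrate without freezing its boundary. In the long time limit the law $[t/\ln t]^{1/3}$ of \cite{krap,tr} is correct, and it is the first term of the complete expansion (\ref{main1}). Since $z=\ln(t/t_*)+2\ln\ln(t/t_*)+o(1)$, the first relative correction is of order $\ln\ln t/\ln t$ and decays very slowly. Both quasistatic approximations miss the coefficient $p_2$. Their error in the radius is therefore of order $R/\ln^2t$, which grows without bound.

The universality suggested in \cite{tr} holds in a much stronger form. Apart from the reduction of $c_0$ to $c_0-\beta$, neither the boundary condition nor the initial state affects any term of the expansion. The radii themselves approach each other. A droplet with the radiation condition lags behind an adsorbing one by a distance asymptotic to $3\alpha/\ln t$. The initial state and the rate $m$ affect the radius by at most $O(1/\ln^2t)$.

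In the short time limit the motion of the boundary changes the laws themselves. The exponent $1/2$ for the radiation condition is confirmed by (\ref{radshort}). The exponent $3/4$ for the phenomenological model is replaced by $2/3$ with a logarithmic factor, as in (\ref{phshort}). The exponent $1/4$ for adsorption is replaced by an initial jump, followed by growth as $t^{1/2}$. These are statements about the continuum equations. For a dilute layer the length $a$ is molecular or smaller, and the discreteness of the monomers would then matter at the earliest stage.

We have proved existence for $R_0>a$. The laws (\ref{phshort}) and (\ref{radshort}) hold for any solution which starts from a point, but we have not constructed such solutions. We have not studied uniqueness, which none of the results requires, or the convergence of the series (\ref{main1}). As in the earlier work, the droplet is assumed to stay circular.

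\end{document}
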